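\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}\LARGE
{\bf Smooth instantons for gauge theories\\ with 16 supersymmetries on $S^7$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
\noindent We extend the localization of maximally supersymmetric $SU(N)$ Yang-Mills theory on the round and squashed $S^7$ from the trivial connection to smooth instanton backgrounds. Existing proposals for the full partition function contain only singular instantons, supported on circles and three-spheres. We show that they are incomplete for every $N\ge3$. For generic squashing we classify the smooth part of the localization locus. For $SU(3)$ it contains infinitely many isolated instantons, and we find the action and one-loop determinant of each in closed form. On the round sphere we prove that for all $N\geq3$ the least non-zero action is $2/3$ of the membrane action, and is attained by exactly two smooth instantons. We derive their matrix model and use it to find the leading exponential correction to the partition function, up to a constant phase.
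\end{abstract}

\tableofcontents

\section{Introduction}

The partition function of a supersymmetric gauge theory on a sphere can often be reduced to a finite dimensional integral. Pestun did this on $S^4$ \cite{Pestun}, and the method was then carried over to $S^3$ \cite{KWY} and $S^5$ \cite{KQZ}. Minahan and Zabzine treated the theories with 16 supersymmetries in all dimensions up to seven \cite{MZ}. On $S^7$ they found the equations for the localization locus and computed the determinant around one solution, the trivial connection. The outcome is a matrix model built from the quadruple sine.

This perturbative answer is by now well understood. It has been continued in the dimension \cite{GMN}, generalized to other seven-manifolds \cite{PRZ,IQRZ} and compared with supergravity \cite{BBGMN}. Much less is known about the rest of the locus. It was conjectured in \cite{MZ} that the only other contributions come from point-like instantons on closed orbits of the Killing vector, which have zero Yang-Mills action. Minahan, Naseer and Thull later added membranes wrapping the six invariant three-spheres of a squashed $S^7$ \cite{MNT}, and theirs is the most complete proposal that we know of. In both proposals every instanton is singular. The expectation behind this, inherited from five dimensions \cite{QZ}, is that a generic squashing leaves no room for smooth curvature.

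In this paper we determine the smooth part of the locus and localize around it. We find that the expectation is correct for $SU(2)$ and fails for all larger $N$. For generic squashing we reduce the classification of smooth solutions to linear algebra, and for $SU(3)$ we list them all. We then derive a formula for the contribution of any smooth instanton without zero modes, valid for all $N$ and all squashings. It contains the matrix model of \cite{MZ} as a special case. For $SU(3)$ at generic squashing it gives every smooth contribution to the partition function, see (\ref{su3}), and none of them vanishes.

At weak coupling the new terms are larger than the membrane terms. On the round sphere of radius $r$ a membrane has action $\tau=16\pi^4r^3/g_{YM}^2$. We prove that, apart from dressing by point-like instantons, exactly two solutions have action strictly between $0$ and $\frac34\tau$. They are smooth, they have action $\frac23\tau$, and their joint contribution $\delta Z$ satisfies
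\be\label{main}
\left|\frac{\delta Z}{Z_{pert}}\right|=\frac{4\pi}{\sqrt3}\,
\frac{\big(3^{5/3}e^{-13\zeta(3)/3\pi^2}\big)^{N-3}}{(N-1)!\,(N-2)!\,(N-3)!}
\left(\frac{\tau}{4\pi^2}\right)^{3N-5}e^{-2\tau/3}\,\big(1+O(\tau^{-1})\big)
\ee
for each fixed $N\ge3$.

Several geometric ingredients are known. On the round sphere the lightest instanton is the canonical connection of Harland and N\"olle \cite{HN}, and deformations of instantons on Sasakian seven-manifolds were studied in \cite{PS}. Our existence proof uses the Hitchin-Kobayashi correspondence of Baraglia and Hekmati \cite{BH}. Toric vector bundles were classified by Klyachko \cite{Kly}, and the rank three bundles that we meet are due to Kaneyama \cite{Kan}. Toric bundles entered localization on $\C P^2$ in \cite{BBRT}. The role of our instantons resembles that of irreducible flat connections in Chern-Simons theory \cite{BW}.

We treat the path integral in the same way as \cite{MZ}. We assume the usual localization formula, regularize with the quadruple sine, and do not determine the constant phase of each determinant. We do not compute the contributions of singular instantons.

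The plan is the following. In section \ref{s-locus} we reduce the locus to a problem about holomorphic bundles. In section \ref{s-inst} we construct and classify smooth solutions. In section \ref{s-det} we compute their determinants. In section \ref{s-gap} we find the instantons of least action on the round sphere, and in section \ref{s-matrix} we study their matrix model. Section \ref{s-summary} contains a summary and open problems. Conventions and some standard facts are collected in the appendix.

\section{Localization locus}\label{s-locus}

\subsection{Reduction to Hermitian Yang-Mills}

We take $S^7$ to be the unit sphere in $\C^4$ and let the vector field $v$ generate $z_i\to e^{i\omega_it}z_i$, with $\omega_i>0$. As in \cite{MZ,PRZ}, the squashed theory is defined by using this $v$ in the cohomological complex. The round sphere has $\omega_i=1$. We call the squashing generic if the $\omega_i$ are linearly independent over $\mathbb{Q}$. We write $\kappa$ for the contact form, $\Lambda$ for contraction with the transverse K\"ahler form $\frac12d\kappa$, and
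\be
\Delta=\sum_i\omega_i\,,\qquad \rho=\frac1{\omega_1\omega_2\omega_3\omega_4}\,,\qquad
\tau=\frac{16\pi^4r^3\rho}{g_{YM}^2}\,.
\ee

The bosonic fields are an $SU(N)$ connection $A$ on a rank $N$ bundle $E$, a Hermitian scalar $\sigma$, and a horizontal $(3,0)$-form $\varphi$ made from the other two scalars. We take the curvature $F$ to be anti-Hermitian and sum over all topological types of $E$. The locus of \cite{MZ} is the lift of the Hermitian Higgs-Yang-Mills system, which in complex notation reads
\be\label{locus}
\begin{gathered}
\iota_vF=0\,,\qquad \LL_v^A\varphi=0\,,\qquad d_A\sigma=0\,,\\
F^{0,2}=c\,\bar\partial_A^\dagger\varphi^\dagger\,,\qquad i\Lambda F+[\varphi,\varphi^\dagger]=0\,.
\end{gathered}
\ee
Here $\LL_v^A$ is the covariant Lie derivative, the form indices in the commutator are contracted, and $c\ne0$ is a constant whose value we will not need. On the locus the action is \cite{MZ,PRZ}
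\be\label{action}
S=\frac\tau2\,\Tr\,\sigma^2+\tau k\,,\qquad
k=\frac1{2(2\pi)^4\rho}\int\kappa\wedge d\kappa\wedge\Tr(F\wedge F)\,.
\ee
We call $k$ the charge. A membrane of \cite{MNT} at $z_i=z_j=0$ has $k=\omega_i\omega_j$.

We say that a section $\psi$ has weight $w$ if $\LL_v^A\psi=iw\psi$, and that it is holomorphic if $\bar\partial_A\psi=0$. Thus $z_i$ is holomorphic with weight $\omega_i$. For real $w$ we let $L_w$ be the trivial line bundle with connection $d+iw\kappa$. Its generator is holomorphic with weight $w$, and we normalize degrees so that $\deg L_w=-w$.

Let us show that $\varphi$ vanishes on every smooth solution. The first step is standard. The Bianchi identity gives $\bar\partial_AF^{0,2}=0$, so $F^{0,2}$ is orthogonal to $\bar\partial_A^\dagger\varphi^\dagger$ and both are zero. Hence $\varphi$ is holomorphic. We write $\varphi=\phi\,\Theta$, where
\be\label{Theta}
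\Theta=\iota_v(dz_1\wedge dz_2\wedge dz_3\wedge dz_4)
\ee
is holomorphic, has weight $\Delta$ and vanishes nowhere. Then $\phi$ is a holomorphic section of $\End\,E$ with weight $-\Delta$. The Bochner identity (\ref{bochner}) and the last equation in (\ref{locus}) give
\be
\|\nabla_H\phi\|^2=-6\Delta\|\phi\|^2-\int|\Theta|^2\,\big|[\phi,\phi^\dagger]\big|^2\,,
\ee
which forces $\phi=0$. For any squashing, the smooth locus therefore consists of the solutions of
\be\label{HYM}
\iota_vF=0\,,\qquad F^{0,2}=0\,,\qquad\Lambda F=0\,,
\ee
together with a covariantly constant $\sigma$.

\subsection{Holomorphic description}\label{s-hol}

The first two equations in (\ref{HYM}) make $E$ a transversely holomorphic bundle. Such a bundle is called stable if every proper saturated $v$-invariant subsheaf has smaller slope, where the slope is the degree divided by the rank. We use the following theorem from \cite{BH}. On a compact Sasakian manifold, a transversely holomorphic bundle which admits a $v$-invariant metric has a Hermitian-Einstein metric if and only if it is a sum of stable bundles of equal slope. For a stable bundle this metric is unique up to scale. Thus the irreducible solutions of (\ref{HYM}) correspond to stable bundles of degree zero, and all others are direct sums of these.

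We next show that these bundles are algebraic, even if the orbits of $v$ do not close. Let $A$ be irreducible and let $\mathbb T\subset T^4$ be the closure of the flow of $v$. Since $\iota_vF=0$, parallel transport along $v$ preserves $A$. Together with the constant phases it generates a connected abelian group of isometries of the unitary frame bundle, whose closure is a torus. This torus maps onto $\mathbb T$. The kernel consists of gauge transformations fixing $A$, and so is the $U(1)$ of phases. An extension of tori splits, hence $\mathbb T$ acts on $E$ and preserves $A$. The generator of this action along $v$ differs from $\LL_v^A$ by a constant.

Now pull $E$ back to $\C^4\setminus\{0\}$ along the flow $z_i\to e^{\omega_it}z_i$. The curvature has type $(1,1)$, so we get a holomorphic bundle on which the complexification of $\mathbb T$ acts. Rational directions are dense in the Lie algebra of $\mathbb T$, so $\mathbb T$ contains a circle with positive integer weights. The bundle descends to an orbifold bundle on the corresponding weighted projective space, where it is algebraic by GAGA. Its holomorphic sections of definite weight therefore span a finitely generated graded module over $\C[z_1,\dots,z_4]$. By Hilbert's syzygy theorem $E$ has a finite resolution by sums of the $L_w$, with maps that preserve weights. We record it as
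\be\label{res}
[E]=\sum_p\epsilon_p\,[L_{w_p}]\,,\qquad\epsilon_p=\pm1\,,\qquad
\sum_p\epsilon_p=\mathrm{rank}\,E\,,\qquad\sum_p\epsilon_pw_p=0\,,
\ee
where the last condition says that the degree is zero.

The resolution determines the charge. If we vary $A$ by a horizontal one-form of weight zero, $\Tr(F\wedge F)$ changes by $d\beta$ with $\beta$ horizontal. The integral in (\ref{action}) then changes by $\int(d\kappa)^2\wedge\beta$, which is zero because there are no horizontal seven-forms. We may therefore split the resolution smoothly and use the connections $d+iw_p\kappa$. With (\ref{kappa}) this gives
\be\label{charge}
k=-\frac12\sum_p\epsilon_pw_p^2\,.
\ee

\section{Smooth instantons on squashed spheres}\label{s-inst}

\subsection{A family of $SU(3)$ instantons}

For positive integers $a=(a_1,a_2,a_3,a_4)$ we set
\be
s=\frac13\sum_ia_i\omega_i\,,\qquad y_i=s-a_i\omega_i\,,\qquad\text{so that}\quad\sum_iy_i=s\,,
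\ee
and define $E_a$ by
\be\label{Ea}
0\longrightarrow L_s\xrightarrow{\ (z_1^{a_1},\dots,z_4^{a_4})\ }\bigoplus_{i=1}^4L_{y_i}\longrightarrow E_a\longrightarrow0\,.
\ee
The first map preserves weights and vanishes nowhere. Hence $E_a$ is a rank three holomorphic bundle with trivial determinant, and it inherits an invariant metric.

Let us decide when it is stable. Since $H^1(L_s)=0$, the holomorphic sections of $E_a$ are generated by four sections of weights $y_i$. The holomorphic sections of $E_a^*$ are the relations among the $z_i^{a_i}$. They are generated by the Koszul relations, whose weights are $s-y_i-y_j=y_l+y_m$, with $\{i,j,l,m\}=\{1,2,3,4\}$. By the appendix, the determinant of a saturated subsheaf of rank one or two is some $L_w$, and this gives a section of weight $w$ of $E_a$ or of $\wedge^2E_a=E_a^*$. If all $y_i>0$ then $w>0$ and the subsheaf has negative degree. If some $y_i\le0$ then the corresponding generator spans a subsheaf of non-negative degree. Hence $E_a$ and $E_a^*$ carry smooth irreducible instantons precisely when
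\be\label{cone}
3a_i\omega_i<\sum_{j=1}^4a_j\omega_j\,,\qquad i=1,\dots,4\,.
\ee
This open cone contains the ray $a_i\propto1/\omega_i$, so there are infinitely many solutions for every squashing. From (\ref{charge}) their charges are
\be\label{ka}
k_a=\frac12\Big(s^2-\sum_iy_i^2\Big)=\sum_{i<j}y_iy_j\,.
\ee
Since $k_a=\frac12\sum_ia_i\omega_iy_i\ge\frac12s\min_i\omega_i$, only finitely many lie below any given action.

We write $E_1$ for the case $a=(1,1,1,1)$, which is stable whenever all $\omega_i<\Delta/3$. Throughout this region it is lighter than each of the six membranes, because
\be
\omega_i\omega_j-k_1=y_l^2+y_ly_m+y_m^2>0\,.
\ee
On the round sphere $k_1=2/3$, and we can check this directly. There $E_1$ is the image of the projector $\Pi=1-zz^\dagger$ and the connection is $\Pi\,d+\frac i3\kappa$, which is the instanton of \cite{HN}. It is $U(4)$ invariant, and at $z=(0,0,0,1)$ its curvature is
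\be
F_{ij}=dz_i\wedge d\bar z_j-\frac13\delta_{ij}\sum_{l=1}^3dz_l\wedge d\bar z_l\,,\qquad i,j=1,2,3\,.
\ee
This solves (\ref{HYM}) and has $-\frac12\Tr F_{\mu\nu}F^{\mu\nu}=32$. Multiplying by the volume $\pi^4/3$ and by $r^3/g_{YM}^2$ gives the action $\frac23\tau$.

Although $S^7$ has no three-cycles, these instantons can be topologically non-trivial. The frame bundle of $E_1$ is $SU(4)\to S^7$, which generates $\pi_6(SU(3))=\Z_6$ because $\pi_6(SU(4))=0$. As a smooth bundle $E_a$ is the pull-back of $E_1$ by a map of degree $a_1a_2a_3a_4$, so its class is $a_1a_2a_3a_4$ mod 6. Every class occurs in the cone (\ref{cone}). For $N\ge4$ we add $N-3$ trivial line bundles, and all of the resulting instantons live in the trivial $SU(N)$ bundle.

\subsection{Classification for generic squashing}

For generic squashing $\mathbb T=T^4$, so by section \ref{s-hol} an irreducible solution is a toric vector bundle on $\C^4\setminus\{0\}$. By Klyachko's theorem \cite{Kly}, such bundles are equivalent to vector spaces $W$ with four decreasing $\Z$-filtrations, any three of which have a common adapted basis. A saturated subsheaf invariant under $v$ is invariant under $T^4$, and so corresponds to a subspace $W'$ with the induced filtrations. Its determinant is generated by a Laurent monomial, from whose weight we read off
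\be\label{deg}
\deg W'=\sum_{i=1}^4\omega_i\sum_{n\in\Z}n\,\dim\mathrm{gr}_i^nW'\,.
\ee
Changing the lift of $T^4$ by a character shifts the labels of the filtrations, and a unique twist by some $L_w$ makes the total degree zero. Neither operation affects stability. We conclude that the irreducible smooth $SU(N)$ instantons are in one-to-one correspondence with such quadruples of filtrations of $W=\C^N$, up to isomorphism and shifts, for which
\be
\frac{\deg W'}{\dim W'}<\frac{\deg W}{N}\qquad\text{for all }\ 0\ne W'\subsetneq W\,.
\ee
If all four filtrations share an adapted basis then the bundle splits and is not stable.

For $N=2$ each filtration marks at most one point of $\mathbb P(W)$. Three distinct points have no adapted basis, so there are at most two and the bundle splits. Thus the only smooth $SU(2)$ solution is the trivial connection.

For $N=3$ we recover Kaneyama's list \cite{Kan} as follows. Each filtration marks at most one point and one line in $\mathbb P(W)$, and any three marked objects are vertices or sides of one triangle. Hence no three of the points are collinear, each line contains at least one of any two distinct points, and the dual statements hold as well. With exactly three distinct points, every line is a side of their triangle and the bundle splits. With four distinct points there can be no lines. The cases of three and four distinct lines are dual to these. In the remaining cases there are either at most three objects, or two points and two lines which pair up into two flags. Two flags always have a common adapted basis, so these cases split too.

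We are left with four points in general position, or dually four lines. The four points are unique up to $GL(3,\C)$, so the only data are the numbers $a_i$ of steps that each point occupies in its filtration. This is the bundle (\ref{Ea}), with $W=\C^4/\C(1,1,1,1)$. Therefore, for generic squashing, the non-trivial smooth $SU(3)$ instantons are exactly the $E_a$ and $E_a^*$ with $a$ in the cone (\ref{cone}), and these are pairwise inequivalent.

\section{Calculation of determinants}\label{s-det}

\subsection{The general formula}

We now allow any squashing and any $N$. Let $E=\bigoplus_{\alpha=1}^mE^{(\alpha)}$ be a smooth solution, where the summands are irreducible of ranks $N_\alpha$ and may be repeated. Let $G_E\subset SU(N)$ be its stabilizer, so that $\sigma$ takes values in the Lie algebra $\mathfrak g_E$. We write $H^q_w$ for the weight $w$ part of the cohomology of $\bar\partial_A$, and call $E$ rigid if
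\be
H^1_0(\End\,E)=H^2_0(\End\,E)=0\,.
\ee

Let us check that a rigid solution is non-degenerate. We linearize (\ref{locus}), impose $d_A^\dagger\delta A=0$ and decompose into weights. With $\chi=\iota_v\delta A$, the equation $\iota_vF=0$ becomes $iw\,\delta A=d_A\chi$. For $w\ne0$ the fluctuation is pure gauge, hence zero. For $w=0$ the section $\chi$ is covariantly constant. The $\Lambda F$ equation reads $\Lambda d_A\delta A_H+6\chi=0$, where $\delta A_H$ is the horizontal part, and integrating it against $\chi$ gives $\chi=0$. The argument of section \ref{s-locus} gives $\delta\varphi=0$. The remaining equations say that $\delta A^{0,1}$ is harmonic, so the zero modes are $H^1_0(\End\,E)$. The obstructions, which are zero modes of the fermionic two-form $\Upsilon$, lie in $H^2_0(\End\,E)$.

We gauge fix as in \cite{Pestun,MZ}, using the background Lorenz gauge. The supercharge $Q$ becomes an equivariant differential with
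\be
iQ^2=-i\LL_v^A+i[\sigma,\ \cdot\ ]\,,
\ee
where $A$ is now the background. The coordinates on field space are forms with values in the traceless endomorphisms $\End_0E$,
\be
\begin{aligned}
\text{odd},\ (\Upsilon,c,\bar c):&\quad\Omega_H^{(2,0)}\oplus\Omega_H^{(0,2)}\oplus3\,\Omega^0\,,\\
\text{even},\ (\delta A,\varphi,\varphi^\dagger):&\quad\Omega^0\oplus\Omega_H^{(1,0)}\oplus\Omega_H^{(0,1)}\oplus\Omega_H^{(3,0)}\oplus\Omega_H^{(0,3)}\,.
\end{aligned}
\ee
The one-loop factor is the square root of the ratio of determinants of $Q^2$ on these two spaces. One copy of $\Omega^0$ cancels. The spaces $\Omega_H^{(q,0)}$ and $\Omega_H^{(0,q)}$ are dual and carry opposite eigenvalues, so up to a phase
\be\label{ZE0}
Z_E=\frac1{\mathrm{Vol}\,G_E}\int_{\mathfrak g_E}d\sigma\;e^{-S}\;
\mathrm{sdet}'_{\Omega_H^{(0,\bullet)}(\End_0E)}\big(iQ^2\big)\,,
\ee
where the prime omits the covariantly constant sections.

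Since we will compare different sectors, the normalization of (\ref{ZE0}) matters. The factor $\mathrm{Vol}\,G_E$ is what remains of the volume of the gauge group, and is computed with the same metric as $d\sigma$. If the measure for a field is rescaled by a constant for each mode, zero modes included, the change is governed by the constant term of a heat kernel expansion, which vanishes in odd dimensions. On $S^3$ the same prescription gives the Chern-Simons partition function with its usual normalization.

Because $\bar\partial_A^2=0$ and $\bar\partial_A$ commutes with $Q^2$, the superdeterminant descends to cohomology, just as it does for the trivial connection \cite{Schmude}. It depends only on the Euler characteristics $\chi_w=\sum_q(-1)^q\dim H^q_w$ in each eigenbundle of $[\sigma,\ \cdot\ ]$. These are additive in exact sequences, so we may replace each $E^{(\alpha)}$ by its resolution (\ref{res}). We diagonalize $\sigma$, with eigenvalue $\sigma_\alpha$ on $E^{(\alpha)}$, and define
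\be
X_p=w_p+i\sigma_\alpha\qquad\text{for }p\text{ in the resolution of }E^{(\alpha)}\,.
\ee
By (\ref{KR}) and (\ref{S4}), the line bundle $L_{w_p}\otimes L_{w_q}^*$ contributes $S_4(X_p-X_q)$, with exponent $\epsilon_p\epsilon_q$.

Some of these factors vanish or diverge, so we shift all eigenvalues by $u$. For rigid $E$ the only cohomology at weight zero is $H^0_0(\End_0E)$, since $H^3_0=0$ by (\ref{bochner}) and (\ref{serre}). By (\ref{bochner}) this is the complexification of $\mathfrak g_E$. Its Cartan subalgebra contributes $u^{m-1}$, which we must divide out. Its roots give the Vandermonde determinant that is needed after diagonalizing $\sigma$. Finally, with the measure $d^m\sigma\,\delta(\sum N_\alpha\sigma_\alpha)$ the diagonal subgroup of $G_E$ has volume $(2\pi)^{m-1}$. Putting this together, a rigid smooth instanton contributes
\be\label{ZE}
Z_E=\frac1{|\mathcal W_E|}\int d^m\sigma\;\delta\Big(\sum_\alpha N_\alpha\sigma_\alpha\Big)\,
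e^{\frac\tau2\sum_p\epsilon_pX_p^2}\;
\lim_{u\to0}\frac{\prod_{p,q}S_4(X_p-X_q+u)^{\epsilon_p\epsilon_q}}{(2\pi u)^{m-1}\,S_4(u)}\,,
\ee
where $\mathcal W_E$ is the group permuting identical summands. The factor $S_4(u)$ removes the trace part of $\End\,E$. In the exponent we used (\ref{res}) and (\ref{charge}), which give $\sum_p\epsilon_pX_p^2=-2k-\Tr\,\sigma^2$.

For the trivial connection $m=N$ and $X_p=i\sigma_p$, and (\ref{ZE}) becomes the matrix model $Z_{pert}$ of \cite{MZ}. As a further check, recall from \cite{MZ} that with a cutoff the field dependent divergence of each pair of towers is quadratic in its argument. In the instanton background these divergences add up to a multiple of
\be
\sum_{p,q}\epsilon_p\epsilon_q(X_p-X_q)^2=2N\sum_p\epsilon_pX_p^2\,.
\ee
This is proportional to the full classical action, so one and the same renormalization of $g_{YM}$ works in every sector.

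\subsection{The $SU(3)$ theory}

To apply (\ref{ZE}) we need the cohomology of $E_a$. Let $B=\C[z]/(z_1^{a_1},\dots,z_4^{a_4})$. The dual of (\ref{Ea}) and the vanishing of $H^1(L_w)$ and $H^2(L_w)$ give
\be\label{HE}
H^1(E_a^*)=B\ \ \text{with weights shifted by }-s\,,\qquad H^2(E_a^*)=0\,.
\ee
Tensoring (\ref{Ea}) with $E_a^*$ we then get the exact sequence
\be
H^1(L_s\otimes E_a^*)\longrightarrow\bigoplus_iH^1(L_{y_i}\otimes E_a^*)\longrightarrow H^1(\End\,E_a)\longrightarrow0\,.
\ee
The first map is multiplication by the $z_i^{a_i}$, which is zero on $B$. Using also (\ref{serre}), the weights are
\be\label{weights}
H^1(\End\,E_a):\ \ \vec n\cdot\vec\omega-a_i\omega_i\,,\qquad\quad
H^2(\End\,E_a):\ \ a_i\omega_i-\vec n\cdot\vec\omega-\Delta\,,
\ee
where $i=1,\dots,4$ and $0\le n_j<a_j$. For generic squashing none of these vanishes, so every $E_a$ in the cone (\ref{cone}) is rigid.

The bundle $E_1$ is rigid whenever it is stable, since the weights are then $-\omega_i$ and $\omega_i-\Delta$. It stays rigid when we add trivial line bundles. Indeed, by (\ref{HE}) and (\ref{serre}) the only new groups are $H^1(E_1^*)$ at weight $-\Delta/3$ and $H^2(E_1)$ at weight $-2\Delta/3$.

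For an irreducible $SU(3)$ instanton $m=1$, and the delta function gives the factor $1/3$ expected from $G_E=\Z_3$. The fluctuation operators see $A$ only through the adjoint bundle, which is the same for $E_a$ and $E_a^*$. Their contributions are therefore equal, including the phase. Inserting the weights $y_i$ and $s$ into (\ref{ZE}), we find that for generic squashing the complete contribution of the smooth locus is
\be\label{su3}
Z^{smooth}_{SU(3)}=Z_{pert}+\frac23\sum_a\eta_a\,e^{-\tau k_a}
\prod_{i=1}^4\frac{S_4'(0)}{S_4(a_i\omega_i)\,S_4'(-a_i\omega_i)}\;\prod_{i\ne j}S_4(a_i\omega_i-a_j\omega_j)\,.
\ee
The sum runs over the cone (\ref{cone}), $k_a$ is given by (\ref{ka}), and the $\eta_a$ are the constant phases that we have not determined. By (\ref{S4}), $S_4$ has simple zeros at $0$ and $-a_i\omega_i$, and is finite and non-zero at the other arguments. Hence every term is finite and non-zero. We read (\ref{su3}) as an expansion in $e^{-\tau}$, with finitely many terms below each order, and make no claim about convergence.

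\section{Instantons of least action}\label{s-gap}

We now specialize to the round sphere, where $\mathbb T$ is the Hopf circle. An irreducible solution is then, up to a twist by $L_w$, the pull-back of a stable bundle $\EE$ on $\C P^3$. If its rank is $n$, (\ref{charge}) becomes
\be\label{kchern}
k(\EE)=\frac{c_1^2}{2n}-\mathrm{ch}_2=c_2-\frac{n-1}{2n}\,c_1^2\,.
\ee
To compare with singular solutions we allow all of the standard kinds. These are reflexive sheaves in place of bundles \cite{BS}, membranes on holomorphic curves, which add their degree to $k$, and point-like instantons, which add nothing. We will prove that \emph{a stable reflexive sheaf $\EE$ on $\C P^3$ with $n\ge2$ and $k<3/4$ is a twist of the tangent or the cotangent bundle}.

Let $P$ be a general plane. It misses the finitely many singular points of $\EE$, so the restriction $\EE_P$ is a bundle. We refine its Harder-Narasimhan filtration until the quotients $\GG_j$ are stable and torsion free. We denote their ranks, slopes and charges by $n_j$, $\mu_j$ and $k_j$, and the slope of $\EE$ by $\mu$. We need three known facts.

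The first is Langer's restriction inequality, Theorem 3.1 of \cite{Langer}. For a semistable sheaf on $\C P^3$ it states that $\sum_{i<j}n_in_j(\mu_i-\mu_j)^2\le2nc_2-(n-1)c_1^2$, or equivalently
\be\label{langer}
V\equiv\frac12\sum_jn_j(\mu_j-\mu)^2\le k\,.
\ee

The second is that consecutive slopes differ by at most $1/2$. This is the Grauert-M\"ulich argument \cite{OSS,Mar} applied to planes. A step $\mathcal A\subset\EE_P$ of the Harder-Narasimhan filtration has slope above $\mu$, so it cannot come from a subsheaf of $\EE$. By the descent lemma, its derivative along the planes through a given point is a non-zero map $\mathcal A\otimes\Omega_P(1)\to\EE_P/\mathcal A$. The bound follows because $\Omega_P(1)$ is stable with slope $-1/2$, and tensor products of semistable sheaves are semistable.

The third is Horrocks' criterion \cite{OSS}, that a reflexive sheaf $\GG$ is a sum of line bundles if $\GG_P$ is. The usual proof applies to reflexive sheaves because $H^1(\GG(l))=0$ for $l\ll0$. The restriction sequence then gives $H^1(\GG(l))=0$ for all $l$, so the splitting lifts to a map into $\GG$. This map is an isomorphism away from finitely many points, and hence everywhere.

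Suppose now that $k<3/4$. Additivity of the Chern character and (\ref{langer}) give
\be\label{sumk}
\sum_jk_j=k+V\le2k<\frac32\,.
\ee
On the plane, stability implies $\chi(\GG_j,\GG_j)=n_j^2-2n_jk_j\le1$, so $k_j\ge\frac12(n_j-1/n_j)$. This excludes $n_j\ge4$. It also excludes $n_j=3$, where (\ref{kchern}) puts $k_j$ in $\Z$ or $\Z-\frac13$ and hence $k_j\ge5/3$. Thus either $\mu_j$ and $k_j$ are both integers, or $\GG_j$ has rank two, odd $c_1$ and $k_j=3/4$. Moreover $k_j=0$ only for line bundles.

If all slopes are integers then they are equal, by the second fact. Then $V=0$ and $k$ is an integer, so all $k_j$ vanish. But then $\EE_P$ is a sum of line bundles, and so is $\EE$, contradicting stability.

Hence one quotient $\GG_j$ has $k_j=3/4$, and by (\ref{sumk}) all others are line bundles. After a twist, $\GG_j$ has the Chern character of $\Omega_P(1)$. Then $\chi(\GG_j,\Omega_P(1))=1$ while $\mathrm{Ext}^2$ vanishes, so there is a non-zero map between these two stable sheaves, which must be an isomorphism. By the second fact the line bundles have degree $0$ or $-1$. The relevant extension groups $H^1(\OO_P(l))$, $H^1(T_P(-1))$ and $H^1(\Omega_P(2))$ vanish, so
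\be
\EE_P=\OO_P^{\oplus p}\oplus\Omega_P(1)\oplus\OO_P(-1)^{\oplus q}\,.
\ee
We have $p+q>0$ because $k\ne3/4$. Replacing $\EE$ by $\EE^*(-1)$ exchanges $p$ and $q$, so we may assume $p>0$.

Since $\mu<0$, stability gives $H^0(\EE)=0$. The group $H^1(\EE_P(l))$ vanishes unless $l=-1$, so induction from $l\ll0$ gives $H^1(\EE(-2))=0$. The restriction sequence then provides two injections,
\be
\C^p=H^0(\EE_P)\hookrightarrow H^1(\EE(-1))\hookrightarrow H^1(\EE_P(-1))=\C\,.
\ee
Thus $p=1$ and both are isomorphisms. The generator of $H^1(\EE(-1))$ defines an extension
\be
0\longrightarrow\EE\longrightarrow\GG\longrightarrow\OO(1)\longrightarrow0\,,
\ee
which on $P$ is the Euler sequence plus line bundles. By the third fact $\GG=\OO^{\oplus4}\oplus\OO(-1)^{\oplus q}$. As $H^0(\EE)=0$, the four linear forms in the map $\OO^{\oplus4}\to\OO(1)$ are independent, so $\EE$ contains $\Omega_{\C P^3}(1)$. This subsheaf has slope $-1/3$, whereas $\mu=-(1+q)/(3+q)$. Stability forces $q=0$ and $\EE=\Omega_{\C P^3}(1)$, which completes the proof.

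The tangent and cotangent bundles pull back to $E_1$ and $E_1^*$, with $k=2/3$. Charges add in direct sums, and a membrane has $k\geq 1$. Therefore, for every $N\ge3$ and up to point-like instantons, the only solutions with $0<k<3/4$ are
\be\label{lightest}
E_1\oplus\OO^{\oplus(N-3)}\qquad\text{and}\qquad E_1^*\oplus\OO^{\oplus(N-3)}\,.
\ee

\section{Matrix models}\label{s-matrix}

\subsection{The matrix model for the lightest instantons}

Let us evaluate (\ref{ZE}) for the solutions (\ref{lightest}). On the round sphere the trivial line bundle has $\chi_n=b(n)\equiv\frac16(n+1)(n+2)(n+3)$ for all $n\in\Z$, and $b(n)+b(-n)=2n^2+2$. Using $\zeta'(-2)=-\zeta(3)/4\pi^2$ we get
\be
S_4'(0)=\prod_{n=1}^\infty n^{2n^2+2}=2\pi\nu\,,\qquad\nu=e^{\zeta(3)/2\pi^2}\,.
\ee
Since $[E_1]=4[L_{1/3}]-[L_{4/3}]$, the bundle $\End_0E_1$ has
\be
\chi_n=16\,b(n)-4\,b(n-1)-4\,b(n+1)=8\,b(n)-4(n+2)\,.
\ee
Hence $\chi_0=0$ and $\chi_n+\chi_{-n}=16n^2$, so its determinant is $\prod_nn^{16n^2}=\nu^8$.

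The other factors in (\ref{ZE}) can be written in terms of
\be
\cS(z)=\nu^{-2}S_4(z)S_4(-z)\,,\qquad K(x)=-\frac{\cS(\frac13+ix)^4}{\cS(\frac43+ix)}\,.
\ee
Both $Z_{pert}$ and $Z_E$ then contain the overall factor $\nu^{N^2-1}$, which we drop. With $\sigma_{ij}=\sigma_i-\sigma_j$, the perturbative matrix model is
\be\label{Zpert}
Z_{pert}=\frac1{N!}\int d^N\sigma\;\delta\Big(\sum_j\sigma_j\Big)\,e^{-\frac\tau2\sum_j\sigma_j^2}\prod_{i<j}\cS(i\sigma_{ij})\,.
\ee
Setting $M=N-3$ and letting $i,j=1,\dots,M$, the two instantons (\ref{lightest}) together contribute
\begin{multline}\label{Zinst}
\delta Z=\frac{2\eta\,e^{-2\tau/3}}{M!}\int d\sigma_0\,d^M\sigma\;\delta\Big(3\sigma_0+\sum_j\sigma_j\Big)\,
e^{-\frac\tau2\left(3\sigma_0^2+\sum_j\sigma_j^2\right)}\\
\times\prod_{i<j}\cS(i\sigma_{ij})\prod_jK(\sigma_0-\sigma_j)\,,
\end{multline}
where $\eta$ is a constant phase. By (\ref{dlogS}) the functions $\cS(ix)$ and $K(x)$ are smooth and bounded for real $x$, so the integrals converge.

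For $SU(3)$ no integral remains, and $\delta Z=\frac23\eta\,e^{-2\tau/3}$. This case shows clearly that the new term is not hidden in the formulas of \cite{MZ,MNT}. Write each contribution as a Laplace transform in the variable $S/\tau$. An integral over real $\sigma$ at $k=0$ gives an absolutely continuous measure, and the membranes give a measure supported at $S/\tau\ge1$. In contrast, $\delta Z$ gives a delta function at $2/3$.

\subsection{Weak coupling}

At large $\tau$ the integrals are dominated by $\sigma=0$, where $\cS(ix)\approx(2\pi x)^2$. We also need $K(0)$. The weights of $E_1$ lie in $\frac13+\Z$, and
\be
\chi_w(E_1)+\chi_{-w}(E_1^*)=\sum_p\epsilon_p\big(2(w-w_p)^2+2\big)=6w^2+\frac{10}3\,.
\ee
The zeta function of these weights is $\xi(z)=\sum_w|w|^{-z}=(3^z-1)\zeta(z)$, so
\be
K(0)=\nu^{-6}\exp\Big(-6\,\xi'(-2)-\frac{10}3\,\xi'(0)\Big)=3^{5/3}\,e^{-13\zeta(3)/3\pi^2}\,.
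\ee
The remaining integrals are Gaussian, with
\be
I_M\equiv\frac1{M!}\int d^M\sigma\;e^{-\frac\tau2\sum_j\sigma_j^2}\prod_{i<j}(2\pi\sigma_{ij})^2
=(2\pi)^{M^2-M/2}\,\tau^{-M^2/2}\prod_{j=1}^{M-1}j!\,.
\ee
In both (\ref{Zpert}) and (\ref{Zinst}) the trace of $\sigma$ decouples and the delta function supplies a factor $\sqrt{\tau/2\pi N}$. The $\sigma_0$ integral gives $\sqrt{2\pi/3\tau}$, and terms odd in $\sigma$ integrate to zero. Hence
\be
\frac{\delta Z}{Z_{pert}}=2\eta\,\sqrt{\frac{2\pi}{3\tau}}\;\frac{I_{N-3}}{I_N}\;K(0)^{N-3}\,e^{-2\tau/3}\,\big(1+O(\tau^{-1})\big)\,,
\ee
which is (\ref{main}).

We end with a consistency check that is not part of the derivation. The instanton breaks supersymmetries, so one might expect fermion zero modes of the physical action to remove its contribution. It preserves $U(4)$ and the two Killing spinors of the Sasaki-Einstein structure \cite{HN}. After a triality rotation, its orbit under the symmetry of the round sphere is therefore $OSp(8|2)/(SO(6)\times OSp(2|2))$, of dimension $12|12$, where we take connected groups. The space $OSp(8|2)/OSp(2|2)$ is an iterated fibration of superspheres $S^{j|2}$, and $\mathrm{vol}\,S^{j|2}=\mathrm{vol}\,S^{j-2}$. The volume of the orbit is thus
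\be
\frac{\prod_{j=2}^7\mathrm{vol}\,S^{j|2}}{\prod_{j=1}^5\mathrm{vol}\,S^j}=\mathrm{vol}\,S^0=2\,.
\ee
The integral over these collective coordinates does not vanish, in agreement with the two equal contributions that we found from $E_1$ and $E_1^*$.

\section{Summary}\label{s-summary}

We have extended the localization of super Yang-Mills on $S^7$ to smooth instantons. For $N\ge3$ these exist for every squashing, and for generic squashing they are classified by stable quadruples of filtrations. A rigid instanton contributes (\ref{ZE}), and for $SU(3)$ this leads to the full smooth contribution (\ref{su3}). On the round sphere the least non-zero action is $2/3$ of that of a membrane. The leading exponential correction at weak coupling is therefore (\ref{main}), a term which is absent from the earlier proposals.

The full partition function is still not known. Point-like instantons should dress each smooth sector with a series in their own counting parameter, of which we have computed the term without point-like instantons. One must also add membranes in smooth backgrounds, and reflexive sheaves with isolated singularities. For $N\ge4$ some smooth instantons are not rigid, and (\ref{ZE}) then has to be supplemented by an integral over zero modes. The phases $\eta_a$ also remain to be fixed.

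It would be interesting to repeat the analysis in lower dimensions. The sequence (\ref{Ea}) with three variables defines rank two bundles on $S^5$, so the same question arises for the factorized five-dimensional partition function. On $S^6$ the extended instantons of \cite{MZ} are pulled back from the equatorial $S^5$ and are singular at the poles, where one would have to choose boundary conditions.

\appendix
\section{Conventions and useful properties}

\subsection{Transverse geometry}

We use the weighted Sasakian structure on $S^7$, for which
\be\label{kappa}
\kappa=\frac i2\,\frac{\sum_j(z_jd\bar z_j-\bar z_jdz_j)}{\sum_j\omega_j|z_j|^2}\,,\qquad
\int\kappa\wedge(d\kappa)^3=(2\pi)^4\rho\,,\qquad\Lambda\,d\kappa=6\,.
\ee
Let $E$ have a unitary connection with $\iota_vF=F^{0,2}=0$. A section of weight $w$ is the same as a section of $E\otimes L_{-w}$ of weight zero, and on such sections the K\"ahler identities hold. In particular, a holomorphic section $\psi$ of weight $w$ obeys
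\be\label{bochner}
\|\nabla_H\psi\|^2=6w\,\|\psi\|^2+\langle i\Lambda F\cdot\psi,\psi\rangle\,,
\ee
where $\nabla_H$ is the horizontal derivative. The groups $H^q_w(E)$ are finite dimensional and satisfy Hodge theory and Serre duality \cite{ElK}. By (\ref{Theta}) the transverse canonical bundle is $L_\Delta$, so
\be\label{serre}
H^q_w(E)\cong H^{3-q}_{-\Delta-w}(E^*)^*\,.
\ee
From the Kohn-Rossi cohomology of the sphere \cite{Folland} we have $H^1(L_w)=H^2(L_w)=0$. The other two groups have one class for each $\vec n\in\Z_{\ge0}^4$, with weights
\be\label{KR}
H^0(L_w):\ \ w+\vec n\cdot\vec\omega\,,\qquad\quad H^3(L_w):\ \ w-\Delta-\vec n\cdot\vec\omega\,.
\ee

A transversely holomorphic line bundle pulls back to a holomorphic line bundle on $\C^4\setminus\{0\}$, which is trivial because $H^1(\OO)$ and $H^2(\Z)$ vanish there. The vector field $D=\sum_i\omega_iz_i\partial_i$ lifts to $D+g$, where $g$ is entire by Hartogs' theorem. Since $\omega_i>0$, the equation $Dh=g-g(0)$ has an entire power series solution, and the section $e^{-h}$ has weight $w=g(0)$. For the determinant of a subsheaf of $E$ this weight is real, as it is the weight of a section of an exterior power of $E$. The line bundle is then $L_w$.

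\subsection{The quadruple sine}

We define
\be\label{S4}
S_4(x)=\prod_{\vec n\in\Z_{\ge0}^4}\frac{\vec n\cdot\vec\omega+x}{\vec n\cdot\vec\omega+\Delta-x}\,,
\ee
where the numerator and the denominator are each regularized with the Barnes zeta function \cite{KK}. Multiplying $S_4$ by a constant changes every $Z_E$ in (\ref{ZE}) by the same factor. On the round sphere $S_4'/S_4=-\frac\pi6(x-1)(x-2)(x-3)\cot\pi x$ \cite{KK}, and hence
\be\label{dlogS}
\frac d{dz}\log\cS(z)=2\pi(1+z^2)\cot\pi z\,.
\ee
It follows that $\log|\cS(w+ix)|=-\frac{2\pi}3|x|^3+O(|x|)$ for fixed real $w$ and large real $x$.

\end{document}
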